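# The $L^2$-torsion of a Random Ascending HNN Extension of a Free Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi$ be the endomorphism of the free group of rank $r\ge2$ which sends the generators to independent random reduced words of length $\ell$. We prove that the mapping torus of $\varphi$ has $L^2$-torsion $-\frac{r-1}{2}(\log\ell-1)+o(1)$ in probability as $\ell\to\infty$. In particular, the $L^2$-torsion of a generic ascending HNN extension of a free group is non-zero. We also prove a circular law for the monodromy: the Brown measure of the operator induced by $\varphi$ on first $L^2$-cohomology, rescaled by $\sqrt\ell$, converges to the uniform distribution on the unit disc.

## 1 Introduction

Consider a free group $F$ with a basis $S$ of $r\ge2$ elements, and an injective endomorphism $\varphi$ of $F$. With $w_s=\varphi(s)$, the *mapping torus* of $\varphi$ is the ascending HNN extension
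$$G=G_\varphi=\langle S,t\mid tst^{-1}=w_s,\ s\in S\rangle .$$
All $L^2$-Betti numbers of $G$ vanish. The next invariant is the *$L^2$-torsion* $\rho^{(2)}(G)\in\mathbb R$ (cf. [Lü, Chapter 3]), which plays the role of a volume. Indeed, if $G$ is the fundamental group of a hyperbolic 3-manifold $M$ of finite volume, then $-\rho^{(2)}(G)=\operatorname{vol}(M)/6\pi$ by [LS].

It is a standing problem to determine the $L^2$-torsion of groups which do not come from 3-manifolds or locally symmetric spaces, and few non-zero values are known (cf. the introduction of [HuL]). When $\varphi$ is an automorphism, Clay proved an upper bound for $-\rho^{(2)}(G)$, and he gave a sufficient condition for non-vanishing (cf. [C1], [C2], and also [RA]). To our knowledge, it has not been known whether $\rho^{(2)}(G_\varphi)$ is non-zero for a generic endomorphism $\varphi$. We determine its value up to an error which tends to zero.

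A *random endomorphism of length $\ell$* is obtained by choosing the $w_s$ independently and uniformly among the reduced words of length $\ell$. This is the model in which Calegari and Walker found surface subgroups (cf. [CW], and also [CWi]). The $L^2$-Betti numbers of random groups with few relators were computed in [KKW].

Recall from [Br] that an element $X$ of a von Neumann algebra with a faithful normal tracial state $\tau$ has a *Brown measure* $\mu_X$. This is the compactly supported probability measure on $\mathbb C$ for which
$$\tau(\log|z-X|)=\int\log|z-\lambda|\,d\mu_X(\lambda),\qquad z\in\mathbb C .$$
The endomorphism $\varphi$ induces an operator on $H^1(F;\ell^2G)$, a Hilbert module of dimension $r-1$. We denote its Brown measure by $\mu_\varphi$ (cf. section 2).

**1.1 Main Theorem.** *Fix $r\ge2$, and let $\varphi$ be a random endomorphism of length $\ell$. As $\ell\to\infty$, $\varphi$ is injective with probability tending to $1$, and the following limits hold in probability.*

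(i) $\displaystyle \rho^{(2)}(G_\varphi)+\frac{r-1}{2}\,(\log\ell-1)\to0.$

(ii) *The image of $\mu_\varphi$ under $\lambda\mapsto\lambda/\sqrt\ell$ converges weakly to the uniform distribution on the unit disc.*

Both statements concern the Fuglede–Kadison determinants of $a-T$, where $a>0$ and $T$ is the Fox Jacobian of $\varphi$ multiplied by the stable letter. Convergence of moments only bounds such determinants from above. Most of the paper is devoted to the lower bound, which is obtained in three steps.

In section 3 we construct walls in the Cayley tree of $F$. In section 4 we select some of them at random and delete a small proportion of the entries of $T$. The resulting random operator $R$ is supported on a forest, and we prove that its determinants are at most those of $T$. The deletion has to proceed one level at a time, starting from a lowest level. We therefore apply it to the powers $T^k$, and return to determinants by a theorem of Haagerup and Schultz [HS]. In sections 5 and 6 we bound the determinants of $R$ from below, using real stable polynomials and an averaging estimate. Section 7 contains the matching upper bound, and section 8 completes the proof.

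Several of these ideas have earlier sources. The walls are a variant of Wise's walls for small cancellation groups [W]. The deletion is an analogue of passing to a face of a Newton polytope, as in the work of Hadari [Ha] and Liu [Li] on homological spectral radii. Section 6 uses Gurvits' capacity method [Gu], in a form close to [AO] and [SV]. Mai and Speicher [MS] have expressed the determinant of a matrix-valued semicircular element by a capacity.

Our proof uses that $\varphi(F)$ is a proper malnormal subgroup of $F$. It does not apply to automorphisms.

## 2 Some results on the Brown measure of the monodromy

Let $\varphi$ be injective. The *level* of $g\in G$ is its exponent sum in $t$. Put $E=G\times S$, and regard $(g,s)$ as an edge from $g$ to $gs$. Each coset $gF$ spans a copy of the Cayley tree of $F$, and we call these copies the *horizontal trees*.

The *strand* of the edge $c=(gt,s)$ is the geodesic from $g$ to $gw_s$. All strands of edges of $gtF$ lie in $gF$, and we say that $gF$ is the tree *below* $gtF$. Joining each horizontal tree to the one below it gives the Bass–Serre tree of $G$.

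Define $T$ on $\ell^2(E)$ by $T(c,e)=\pm1$ if the strand of $c$ traverses $e$ in the positive or negative direction, respectively, and $T(c,e)=0$ otherwise.

If $G$ acts on a probability space $\Omega$ preserving the measure, we let $\mathcal M\cong M_r(L^\infty(\Omega)\rtimes G)$ be the von Neumann algebra of bounded $G$-equivariant random operators on $\ell^2(E)$. It contains $T$, and it has the trace
$$\operatorname{Tr}X=\sum_{s\in S}\mathbb E\,X\big((1,s),(1,s)\big),\qquad \tau=\tfrac1r\operatorname{Tr}.$$
The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to $\operatorname{Tr}$. For $X\in\mathcal M$ and $a>0$ put
$$V_X(a)=\operatorname{Tr}\log|a-X| .$$

**2.1 Lemma.** *Suppose that $X\in\mathcal M$ raises the level by one. Then $\mu_X$ is rotation invariant, and*
$$V_X(a)=r\int\log\max(a,|\lambda|)\,d\mu_X(\lambda)=r\log a+\lim_{k\to\infty}\frac1{2k}\operatorname{Tr}\log\big(1+a^{-2k}|X^k|^2\big).$$

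*Proof.* For $|\zeta|=1$, conjugation by $\zeta^{\text{level}}$ is a trace preserving automorphism of $\mathcal M$ which sends $X$ to $\zeta X$. This gives rotation invariance and the first identity.

By [HS, Theorem 2.2], which holds in every finite von Neumann algebra, the distribution of $|X^k|^{1/k}$ converges weakly to the distribution of $|\lambda|$ under $\mu_X$. Since $\frac1{2k}\log(1+x^{2k})\to\log^+x$ uniformly, the second identity follows. ∎

Let $\mathrm d:\ell^2(G)\to\ell^2(E)$ be given by $\mathrm df(g,s)=f(gs)-f(g)$. It is bounded below, because $F$ is non-amenable. Let $\Pi$ be the projection onto $(\operatorname{ran}\mathrm d)^\perp\cong H^1(F;\ell^2G)$. Put
$$q=2r-1,\qquad \kappa=\frac r{r-1}.$$
If $e,e'$ are the first and last edges of a horizontal geodesic with $m\ge1$ edges, then
$$\Pi(e,e')=\pm\kappa^{-1}q^{1-m},\tag{2.1}$$
with sign $+$ when they point the same way along the geodesic. Indeed, $e'\mapsto\pm q^{1-m}$ is a divergence free flow with squared norm $\kappa$, and $\Pi\delta_e$ is a multiple of it by symmetry. In particular, $\operatorname{Tr}\Pi=r-1$.

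With the Haar unitary $(Uf)(gt)=f(g)$ we have $T\mathrm d=\mathrm dU$. Thus $T$ induces the operator $\Pi T\Pi$ on cohomology, and $\mu_\varphi$ is its Brown measure relative to $\Pi\mathcal M\Pi$. It is rotation invariant, as in Lemma 2.1.

**2.2 Proposition.** *We have $-\rho^{(2)}(G)=V_T(1)$, and for $a\ge1$,*
$$V_T(a)=\log a+(r-1)\int\log\max(a,|\lambda|)\,d\mu_\varphi(\lambda).\tag{2.2}$$

*Proof.* The operator $T$ is triangular with respect to $\Pi$, and its restriction to $\operatorname{ran}\mathrm d$ is similar to $U$. The determinant of a triangular operator is the product of those of its diagonal blocks (cf. [Br]). This gives (2.2).

In particular $V_T(1)\ge0$, so $1-T$ is a weak isomorphism of determinant class. The presentation complex of $G$ is aspherical. It computes $\rho^{(2)}(G)$, which is well defined since $G$ is residually finite (cf. [BS] and [Lü, Chapter 13]). In the universal cover, the $t$-lines form an $L^2$-acyclic subcomplex with torsion $0$. The quotient chain complex is $1-T^*$, from degree 2 to degree 1. The sum formula [Lü, Theorem 3.35] now gives $\rho^{(2)}(G)=-V_T(1)$. ∎

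## 3 Constructing certain walls

From now on $\ell$ is large, and $C$ denotes constants which depend only on $r$. Put
$$P=\lceil3\log\ell\rceil,\qquad L=\lfloor\ell^{1/4}\rfloor .$$
For a reduced word $v$, let $N_s(v)$ be the number of occurrences of $v$ or $v^{-1}$ in $w_s$.

**3.1 Definition.** We call $\varphi$ *typical* if

(a) no word of length $P$ occurs twice in the $2r$ words $w_s^{\pm1}$;

(b) $\displaystyle\sum_{s\in S}\ \sum_{1\le|v|\le L}\Big(\frac{N_s(v)}\ell-\frac{q^{1-|v|}}r\Big)^2\le\ell^{-1/3}$.

**3.2 Lemma.** *The probability that $\varphi$ is typical tends to $1$.*

*Proof.* In a reduced word, a subword cannot overlap its own inverse. Exposing the letters one at a time, we see that two given positions carry equal or inverse words of length $P$ with probability at most $q^{-P}$. Hence (a) fails with probability at most $C\ell^2q^{-P}\to0$.

The letters of $w_s$ form a stationary, irreducible and aperiodic Markov chain on $2r$ states. Let $|v|=m$, and let $p_v$ be the probability that $v$ occurs at a given position. Two overlapping occurrences have covariance at most $p_v$. For disjoint occurrences, the covariance is at most $Cp_v^2$ times a factor which decays exponentially in the gap. Thus $\operatorname{Var}N_s(v)\le Cm\ell p_v$. Also, $\mathbb EN_s(v)=(\ell-m+1)q^{1-m}/r$. The sum in (b) therefore has expectation at most $CL^2/\ell\le C\ell^{-1/2}$, and Markov's inequality applies. ∎

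For the rest of sections 3–7 we fix a typical $\varphi$. All estimates are uniform in $\varphi$.

By (a), two different translates of the segments $[1,w_s]$ have fewer than $P$ edges in common. Hence, in a reduced product of the $w_s^{\pm1}$, fewer than $P$ letters cancel at each end of each factor. It follows that $\varphi$ is injective. It also follows that the subtree
$$Z=\bigcup_{g\in\varphi(F),\,s\in S}g[1,w_s]$$
is a subdivided Cayley tree of $\varphi(F)$, folded only at distance less than $P$ from the points of $\varphi(F)$.

The balls of radius $11P$ in $Z$ around these points will be called *hubs*. They are joined by disjoint *arcs* of length $\ell-22P$, one in each strand. The translates $gZ$, indexed by $G/\varphi(F)$, will be called *sheets*. The sheet $gZ$ is the union of the strands of the edges of $gtF$.

**3.3 Lemma.** (i) *Two different sheets have no common segment with $3P$ edges.*

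(ii) *Let $\gamma_1,\dots,\gamma_k$ be geodesics of length at least $10P$, each starting where the previous one ends. Suppose that $\gamma_i$ lies in a sheet $Z_i$, with $Z_i\ne Z_{i+1}$. Then the geodesic from the start of $\gamma_1$ to the end of $\gamma_k$ is a concatenation of segments $\gamma_i'\subseteq\gamma_i$, each of length at least $4P$.*

*Proof.* A segment with $3P$ edges in a sheet is covered by two strands of that sheet. A common segment would thus split into at most three parts, each lying in a strand of either sheet. One part would have at least $P$ edges, contrary to (a). This proves (i). By (i), fewer than $3P$ edges cancel at each junction in (ii). ∎

For a connected set of vertices of a sheet, its *entrances* are the directed edges of that sheet whose head is in the set and whose tail is not.

**3.4 Lemma.** *There is a $\varphi(F)$-invariant family of connected sets of vertices of $Z$, called* caps, *such that*

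(i) *each directed edge of $Z$ is an entrance of exactly one cap;*

(ii) *the heads of two different entrances of a cap are at distance at least $10P$;*

(iii) *each cap has diameter at most $CP$, and each vertex lies in at most $CP$ caps.*

*Proof.* Let $n$ be the number of edges in a hub, so that $20rP\le n\le22rP$. On an arc with vertices $x_0,\dots,x_m$, take the caps $\{x_i,\dots,x_{i+n-1}\}$, $1\le i\le m-n$.

Now consider a hub $D$ and an arc $x_0,x_1,\dots$ leaving it. Exactly $n$ directed edges of $D$ point towards $x_0$. Number them $1,\dots,n$ in order of non-increasing distance from $x_0$. Do this for each of the $2r$ arcs at one hub, and translate the numberings by $\varphi(F)$.

To a directed edge $e$ of $D$ we associate one cap. It contains the vertices of $D$ on the side of the head of $e$. For each arc towards which $e$ points, it also contains $x_0,\dots,x_{i-1}$, where $i$ is the number of $e$ for that arc. Its entrances are $e$ and these edges $x_i\to x_{i-1}$.

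The caps of the second kind use each directed edge of a hub once. On each arc they use precisely the directed edges left over by the caps of the first kind. This proves (i). By (i), adjacent vertices lie in the same number of caps, and this number is $n$. Hence (iii) holds.

For (ii), note that the last $10P$ edges of $D$ before $x_0$ form a path without branching. So heads on different arcs are far enough apart. If the head of $e$ is at distance less than $10P$ from $x_0$, then $i>n-10P\ge30P$, and the head of $e$ is far enough from $x_{i-1}$. The remaining cases are clear. ∎

We transport the caps to all sheets by $G$. Consider the equivalence relation on directed edges generated by being entrances of a common cap. Its classes will be called *walls*. Every wall lies in one horizontal tree, and every cap *belongs to* the wall which contains its entrances. The *hull* of a wall is the convex hull of its heads.

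**3.5 Lemma.** *Different caps of one sheet belong to different walls. The intersection of a sheet with the hull of a wall has diameter at most $CP$.*

*Proof.* Join two different directed edges of a wall by a shortest chain of caps. Consecutive caps share an entrance, so they lie in different sheets. By Lemma 3.4(ii), Lemma 3.3(ii) applies. The geodesic between the two heads is therefore a concatenation of segments $\gamma_i'\subseteq Z_i$ with lengths between $4P$ and $CP$, where $Z_i\ne Z_{i+1}$. By Lemma 3.3(i), a sheet which contains $\gamma_i'$ equals $Z_i$.

If both directed edges lie in one sheet, the chain thus consists of a single cap of that sheet. This gives the first statement. Every segment in the hull lies on a geodesic between two heads, and no sheet contains two consecutive $\gamma_i'$. This gives the second. ∎

## 4 Cutting the monodromy along random walls

Choose each wall independently with probability $p=\ell^{-1/5}$, and let $\Omega$ be the resulting $G$-space. A directed edge or a cap is *chosen* if its wall is. An edge is *open* if neither of its directions is chosen. The components of the graph with vertex set $G$ and the open edges are the *clusters*.

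Remove from a sheet all vertices of its chosen caps. The remaining components are the *patches* of that sheet. Every patch lies in a cluster. A patch which lies in an arc and has between $1$ and $L$ edges is called an *interval*.

An interval $I$ lies in exactly one strand of its sheet, say the strand of $c(I)\in E$. Let $u_I\in\ell^2(E)$ be the restriction of the row $T(c(I),\cdot)$ to the edges of $I$, and define $R\in\mathcal M$ by
$$R=\sum_I\delta_{c(I)}u_I^* .$$
In this section we prove:

**4.1 Theorem.** *$V_T(a)\ge V_R(a)$ for every $a>0$.*

For a directed edge $e$, let $\chi(e)$ be $1$ if $e$ is chosen and $0$ otherwise. On each horizontal tree choose an integer function $h$ on the vertices with increment $\chi(e)-\chi(\bar e)$ along $e$. By Lemma 3.4(i), every sheet $Z'$ has a constant $h_{Z'}$ such that
$$h(x)=h_{Z'}+\#\{\text{chosen caps of }Z'\text{ containing }x\},\qquad x\in Z'.\tag{4.1}$$

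**4.2 Lemma.** *Form a bipartite multigraph on the clusters and the sheets, with one edge for each patch, joining its sheet to its cluster. This graph is a forest.*

*Proof.* Suppose there is a simple cycle. It yields a closed walk in a horizontal tree, which alternates between paths in clusters and geodesics in pairwise different sheets. Each of these geodesics joins two different patches of its sheet.

The function $h$ is constant on clusters. By (4.1), we may normalize it to vanish on all clusters of the cycle. On each sheet of the cycle, $h$ then counts the chosen caps. In particular, $h$ is positive somewhere on the walk.

Let $U$ be a component of $\{h>0\}$ which the walk meets. Since $U$ is a subtree, each of the geodesics visits it at most once. Let $\gamma_1,\dots,\gamma_k$ be the successive visits. They lie in different sheets. The vertices just before and just after $\gamma_i$ have $h=0$. Hence the geodesic enters a chosen cap at the start of $\gamma_i$, and leaves that cap no later than it leaves $U$. By Lemma 3.4(ii), $\gamma_i$ has length at least $10P$.

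In a tree, a walk re-enters $U$ at the vertex where it left. So $\gamma_1\cdots\gamma_k$ is a closed path. This contradicts Lemma 3.3(ii). ∎

In the next two proofs we fix a point of $\Omega$. A *phase* is a diagonal unitary on the edges of one level; it need not be equivariant. A phase is *flat* if it is constant on each horizontal tree. If the support of a matrix $Y$ is contained in that of $T$, and $\alpha$ is flat, then
$$Y\alpha=\alpha'Y\quad\text{for a flat phase }\alpha',\tag{4.2}$$
because each horizontal tree has only one tree below it.

By Lemma 4.2, every function from the patches to the unit circle is the product of a function of the sheet and a function of the cluster. Suppose that $Y$ consists of the entries of $T$ on the patches, with a scalar weight for each patch. Then multiplying the weights by numbers of modulus one changes $Y$, on any given level, into
$$\alpha Y\theta,\qquad\alpha\text{ a flat phase},\quad\theta\text{ a phase}.\tag{4.3}$$

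**4.3 Lemma.** *Let $\theta$ be a phase on level $j\ge0$. There are a flat phase $\alpha$ and a phase $\theta'$ such that $\theta R^j=\alpha R^j\theta'$ on level $0$.*

*Proof.* This is trivial for $j=0$. For $j\ge1$, the matrix $\theta R$ arises from $R$ by multiplying each interval by a number of modulus one. So $\theta R=\alpha_1R\theta_1$ by (4.3). Apply the induction hypothesis to $\theta_1$, and then (4.2). ∎

*Proof of Theorem 4.1.* Fix $k$, and put $f(X)=\operatorname{Tr}\log(1+a^{-2k}X^*X)$. By Lemma 2.1, it suffices to show that
$$f(T^{k-j}R^j)\ge f(T^{k-j-1}R^{j+1}),\qquad0\le j<k.\tag{4.4}$$

Let $Y(z)$ be a polynomial with coefficients in $\mathcal M$, all supported in the support of $T$. Suppose that for $|\zeta|=1$ we have $Y(\zeta)=\alpha Y(1)\theta$ on level $j$, with $\alpha$ and $\theta$ as in (4.3). Put $X(z)=T^{k-j-1}Y(z)R^j$.

By Lemma 4.3 and (4.2), the restrictions of $X(\zeta)$ and $X(1)$ to level $0$ differ by a phase on each side. Hence $f(X(\zeta))=f(X(1))$. Moreover, $f(X(z))$ is subharmonic. Indeed, with $W=a^{-k}X(z)$,
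$$\partial_z\partial_{\bar z}\operatorname{Tr}\log(1+W^*W)=\operatorname{Tr}\big((1+W^*W)^{-1}W'^*(1+WW^*)^{-1}W'\big)\ge0 .$$
Consequently $f(X(0))\le f(X(1))$. We apply this twice.

For an edge $e$ on the strand of $c$, let $Z'$ be the sheet of this strand. Let $\nu(c,e)$ be the number of chosen caps of $Z'$ which contain an endpoint of $e$. Put $Y(z)(c,e)=z^{\nu(c,e)}T(c,e)$. By (4.1),
$$\nu(c,e)=h(\text{tail of }e)+\chi(e)-h_{Z'} ,$$
so $Y$ has the required form. Here $Y(1)=T$, while $Y(0)$ retains precisely the entries on patches.

In the second application, start from this last operator and multiply by $z$ every patch which is not an interval. The required form follows from (4.3), and the value at $z=0$ is $R$. This proves (4.4). ∎

We shall need two more properties of $R$. Define a labelled graph $\mathcal T$ whose vertices are the elements of $G$ and the midpoints of the edges in $E$. It contains both halves of each open edge, labelled by generator and direction. For each interval $I$ it also contains an edge from the midpoint of $c(I)$ to the first vertex of $I$, labelled by the word read along $I$. The degrees are bounded, there are finitely many labels, and the vectors $u_I$ can be read off from $\mathcal T$.

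**4.4 Lemma.** *$\mathcal T$ is a forest.*

*Proof.* The vertices of lowest level on a cycle lie in one horizontal tree. Each excursion above this tree leaves and returns through intervals of the same sheet. The cycle is not horizontal, so it gives a non-trivial closed walk without repeated edges in the graph of Lemma 4.2. This is impossible. ∎

**4.5 Lemma.** *Let $\sigma$ be a segment of a strand, with between $1$ and $P$ edges, at distance at least $2L$ from its ends. With probability at least $1-\ell^{-1/6}$, $\sigma$ lies in an interval of that strand. In particular, $\|T-R\|_2^2\le C\ell^{5/6}$.*

*Proof.* It suffices that no cap meeting $\sigma$ is chosen, and that on each side some cap within distance $L/3$ is chosen. By Lemma 3.5, the caps of a sheet are chosen independently. The probability of failure is therefore at most $CPp+2e^{-pL/4}\le\ell^{-1/6}$. ∎

## 5 A certain averaging estimate

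Let $\mathcal D\subseteq\mathcal M$ be the algebra of diagonal operators. For $d\in\mathcal D$ put
$$\mathcal A(d)=\sum_Id(c(I))\,u_Iu_I^* .$$

**5.1 Proposition.** *For every $d\in\mathcal D$,*
$$\big\|\ell^{-1}\mathcal A(d)-\kappa\,\tau(d)\,\Pi\big\|_2\le C\ell^{-1/24}\|d\| .$$

The proof rests on the following lemma.

**5.2 Lemma.** *Fix $s\in S$ and an edge $e$ of the tree $F$. Let $\Gamma$ be a set of elements $g\in F$ with $e\subseteq g[1,w_s]$. Then $\sum_{g\in\Gamma}g$ acts with norm at most $C\sqrt{\ell P}$ on $\ell^2(F)$ and on $L^2(\Omega)\ominus\mathbb C$.*

*Proof.* The representation on $L^2(\Omega)\ominus\mathbb C$ permutes an orthonormal basis indexed by the non-empty finite sets of walls. The stabilizer of such a set has a subgroup of finite index which fixes a wall. For a sum with non-negative coefficients, the norm on $\ell^2(F/H)$ increases with $H$, and it is unchanged by passing to a subgroup of finite index. It therefore suffices to consider $\ell^2(F/H)$, where $H$ is trivial or is the stabilizer in $F$ of a wall $W$.

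We first find an $H$-invariant subtree $K$ of the tree $F$.

- If $W$ lies in $F$, let $K$ be its hull.
- If $W$ lies in a tree above $F$, let $K$ be the sheet of $F$ over which that tree lies.
- Otherwise, consider the lowest tree on the Bass–Serre geodesic from $F$ to the tree of $W$. In this tree $H$ preserves a sheet, and also either a second sheet or the hull of $W$. The intersection of these two subtrees contains no axis, by Lemmas 3.3 and 3.5. So $H$ is trivial. Whenever $H$ is trivial, let $K$ be a vertex.

Every strand meets $K$ in at most $CP$ edges, except for the strands of $K$ itself in the second case. Each edge lies on at most $2r$ such exceptional strands.

Our operator is dominated entrywise by the incidence matrix between edges and strands modulo $H$. That matrix has row and column sums at most $r\ell$. We split the incidences $e'\subseteq\sigma$ into two $H$-invariant classes.

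In the first class, $\sigma$ is not exceptional, and $e'$ is within distance $P$ of the set of points of $\sigma$ nearest to $K$. Each strand has at most $CP$ such incidences. In the second class, either $\sigma$ is exceptional, or $\sigma$ contains the first $P$ edges of the geodesic from $e'$ to $K$. By Definition 3.1(a), each edge has at most $2r+1$ such incidences. Schur's test, applied to each class, gives the bound. ∎

*Proof of Proposition 5.1.* Assume $\|d\|\le1$. Let $e,e'$ be the first and last edges of a geodesic with label $v$. With the sign of (2.1), $\mathcal A(d)(e,e')$ is $\pm\sum d(c)$, summed over those $c$ which have an interval containing the geodesic. The squared $2$-norm in question is at most the sum, over all reduced words $v\ne1$, of the mean squared errors of these entries. Choose $m_0$ with $q^{m_0}\le\ell^{1/12}<q^{m_0+1}$.

Let $|v|\le m_0$. Extend the sum to all $c$ whose strand contains the geodesic. This adds at most $r\ell$ terms, and by Lemma 4.5 at most $C\ell^{5/6}$ on average. After division by $\ell$, the mean squared change is at most $C\ell^{-1/6}$.

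The extended sum has $N_s(v)$ terms with $c\in G\times\{s\}$. By Lemma 5.2, it is within $C\sqrt{\ell P}$ of $\sum_sN_s(v)\,\mathbb E\,d(1,s)$ in $L^2(\Omega)$. By Definition 3.1(b) and (2.1), the words with $|v|\le m_0$ thus contribute at most
$$Cq^{m_0}\big(\ell^{-1/6}+P/\ell\big)+C\ell^{-1/3}\le C\ell^{-1/12}.$$

For $m_0<|v|\le L$, the entry of $\mathcal A(d)$ has modulus at most $\sum_sN_s(v)$. For $|v|>L$ it is zero. By Definition 3.1(b) and (2.1), these words contribute at most
$$C\ell^{-1/3}+C\sum_{m>m_0}q^mq^{-2m}\le C\ell^{-1/12}.\qquad∎$$

## 6 Real stable polynomials and the lower bound

The goal of this section is:

**6.1 Theorem.** *For $1\le a<\sqrt\ell$,*
$$V_R(a)\ge\log a+\frac{r-1}2\Big(\log\ell-1+\frac{a^2}\ell\Big)-C\ell^{-1/100}\log\ell .$$

We deduce it from the following proposition, which is proved afterwards.

**6.2 Proposition.** *For $a\ge1$ and $\gamma>0$,*
$$2V_R(a)\ge-\gamma r+\inf_d\Big(\operatorname{Tr}\log\big(a^2d+\gamma\mathcal A(d)\big)-\operatorname{Tr}\log d\Big),$$
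*where $d$ runs through the positive invertible elements of $\mathcal D$.*

*Proof of Theorem 6.1.* Put $\varepsilon=\ell^{-1/100}$, $\gamma=\kappa^{-1}(1-a^2/\ell)$ and $y=\gamma\kappa\ell/a^2$, so that $1+y=\ell/a^2$. The expression in the infimum equals
$$2r\log a+\operatorname{Tr}\log(1+X),\qquad X=\gamma a^{-2}d^{-1/2}\mathcal A(d)d^{-1/2}.$$
It is unchanged by scaling $d$, so we may assume that
$$\operatorname{Tr}1_{\{d>1\}}\le\varepsilon\le\operatorname{Tr}1_{\{d\ge1\}} .$$
Let $d'=\min(d,1)$ and $m=\tau(d')\ge\varepsilon/r$, and write $\ell^{-1}\mathcal A(d')=\kappa m\Pi+B$. Put
$$Q=\Pi\wedge1_{\{d\le1\}}\wedge1_{\{|B|\le\varepsilon\kappa m\}} .$$
By Proposition 5.1,
$$\operatorname{Tr}Q\ge r-1-\varepsilon-C\ell^{-1/12}\varepsilon^{-4}\ge r-1-2\varepsilon .$$
Moreover,
$$Q\mathcal A(d)Q\ge(1-\varepsilon)\kappa m\ell\,Q,\qquad\operatorname{Tr}(QdQ)\le\operatorname{Tr}(\Pi d')=(r-1)m .$$

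The operator $J=d^{1/2}Q(QdQ)^{-1/2}$ is a partial isometry, and $J^*XJ\ge(1-\varepsilon)ym\,(QdQ)^{-1}$ in $Q\mathcal MQ$. Jensen's inequality for the convex function $x\mapsto\log(1+1/x)$ gives
$$\begin{aligned}\operatorname{Tr}\log(1+X)&\ge\operatorname{Tr}\log(1+J^*XJ)\\&\ge\operatorname{Tr}Q\cdot\log\Big(1+(1-\varepsilon)\,y\,\frac{\operatorname{Tr}Q}{r-1}\Big)\\&\ge(r-1)\log(1+y)-C\varepsilon\log\ell .\end{aligned}$$
Insert this in Proposition 6.2, and use $\gamma r=(r-1)(1-a^2/\ell)$. ∎

A real polynomial is *stable* if it has no zeros when all its variables lie in the open upper half plane.

**6.3 Lemma.** *Let $\eta,\gamma>0$. Let $v_1,\dots,v_N$ be independent bounded random vectors in $\mathbb C^N$ with $\mathbb E\,v_cv_c^*=B_c+A_c$, where $A_c,B_c\ge0$ and $B_c$ has rank one. Then*
$$\mathbb E\det\Big(\eta+\sum_cv_cv_c^*\Big)\ge e^{-\gamma N}\inf_{d\in(0,1]^N}\frac{\det\big(\eta+\sum_cd_c(B_c+\gamma A_c)\big)}{d_1\cdots d_N}.$$

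*Proof.* The polynomial $g_0=\det(\eta+\sum x_cB_c+\sum y_cA_c)$ is stable. It has non-negative coefficients and a positive constant term, and it is affine in each $x_c$. A determinant is affine under perturbations of rank one, so (cf. [MSS, Theorem 4.1]) the left-hand side equals
$$\prod_c(1+\partial_{x_c}+\partial_{y_c})\,g_0\Big|_{x=y=0}.$$

Let $g_c$ arise from $g_{c-1}$ by applying $1+\partial_{x_c}+\partial_{y_c}$ and setting $x_c=y_c=0$. These operations preserve the properties listed for $g_0$. To see this for stability, restrict a stable polynomial to a line with non-negative direction through a point of the upper half space. The restriction has all its zeros in the open lower half plane. Its logarithmic derivative at $0$ is therefore zero or has negative imaginary part, and in particular it is not $-1$. Setting variables equal to zero preserves stability by Hurwitz' theorem.

Write $g(x,y)$ for $g_{c-1}$ as a function of $(x_c,y_c)$, with the other variables fixed and non-negative. The function $\partial_{y_c}g_{c-1}/g_{c-1}$ has non-positive imaginary part on the upper half space. It is real and analytic at the points of the non-negative orthant. Hence it decreases there in each variable.

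Put $\alpha=\partial_x\log g(0,0)$ and $\beta=\partial_y\log g(0,0)$. Then
$$g(d,\gamma d)\le g(d,0)\,e^{\gamma\beta d}=g(0,0)(1+\alpha d)\,e^{\gamma\beta d}.$$
With $d=1/(1+\beta)\in(0,1]$ we obtain
$$d^{-1}g(d,\gamma d)\le e^\gamma g(0,0)(1+\alpha+\beta)=e^\gamma g_c .$$
The lemma follows by induction on $c$. ∎

*Proof of Proposition 6.2.* Root $\mathcal T$ at a uniformly chosen representative of its $r+1$ orbits of vertices. The component of the root is a unimodular random network (cf. [AL]), and it is a tree by Lemma 4.4. Every unimodular random network on a tree is the local weak limit of finite networks (cf. [BLS], and also [E]). Choose such networks $\mathcal T_n$, with the same bound on the degrees.

Let $N$ be the number of midpoints of $\mathcal T_n$. If the ball of radius $2L+2$ around a midpoint $c$ occurs in $\mathcal T$, we read off from it the vectors $u_I$ with $c(I)=c$. The other midpoints get no intervals. For numbers $\xi_I$ of modulus one, put $R_n(\xi)=\sum\xi_I\delta_{c(I)}u_I^*$.

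Fix $0<\eta<1$. Uniformly in $\xi$,
$$\frac1N\log\det\big(\eta+|a-R_n(\xi)|^2\big)\to\tau\big(\log(\eta+|a-R|^2)\big).\tag{6.1}$$
Indeed, the matrices are uniformly bounded, so we may replace the logarithm by a polynomial. A diagonal entry then depends only on a ball of fixed radius. For all but $o(N)$ centres this ball is a tree, and on a tree the $\xi_I$ are removed by conjugation with a diagonal unitary.

Take the $\xi_I$ independent and uniform. Apply Lemma 6.3 to the adjoints of the rows of $a-R_n(\xi)$, with
$$B_c=a^2\delta_c\delta_c^*,\qquad A_c=\sum_{c(I)=c}u_Iu_I^* .$$
The logarithmic derivative of the determinant with respect to $d_c$ is at most $(a^2+\gamma\ell)/\eta$. So the infimum is attained with all $d_c$ in $[\eta/(a^2+\gamma\ell),1]$.

Attach the minimizing values $\log d_c$ to $\mathcal T_n$ as additional labels. Along a subsequence, we get a unimodular limit $(\mathcal T,\tilde x)$ with $\tilde x$ bounded. Its equivariant operators on the midpoints form a von Neumann algebra with a tracial state, again denoted by $\tau$ (cf. [AL, Section 5]). Put $\mathcal B(d)=a^2d+\gamma\mathcal A(d)$. Then (6.1) and another polynomial approximation give
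$$\tau\big(\log(\eta+|a-R|^2)\big)\ge-\gamma+\Phi(\tilde x),\qquad\Phi(x):=\tau\big(\log(\eta+\mathcal B(e^x))\big)-\tau(x).$$

It remains to replace $\tilde x$ by an element of $\mathcal D$. With $K=\eta+\mathcal B(e^x)$, the second derivative of $\Phi$ in a real diagonal direction $y$ is
$$\tau\big(K^{-1}\mathcal B(y^2e^x)\big)-\tau\big(K^{-1}\mathcal B(ye^x)K^{-1}\mathcal B(ye^x)\big).$$
This is non-negative by the Schwarz inequality for the completely positive map $\mathcal B$. So $\Phi$ is convex.

Let $x_0$ be the conditional expectation of the value of $\tilde x$ at the root, given the rooted network $\mathcal T$. It defines an element of $\mathcal D$. By the trace property, the derivative of $\Phi$ at $x_0$ has the form $y\mapsto\tau(by)$, where $b$ is diagonal and is a function of the rooted network $\mathcal T$ alone. It therefore vanishes at $y=\tilde x-x_0$. By convexity,
$$\Phi(\tilde x)\ge\Phi(x_0)\ge\tau\big(\log\mathcal B(e^{x_0})\big)-\tau(x_0).$$
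Multiply by $r$, take the infimum over $d=e^{x_0}$, and let $\eta\to0$. ∎

## 7 Free probability and the upper bound

Let $c$ be a circular element with $\tau(c^*c)=\kappa$, and let $e$ be a projection of trace $\kappa^{-1}$ which is free from $c$. The operator $ce$ is triangular with diagonal blocks $ece$ and $0$. In the compressed algebra, $ece$ is circular with variance $1$ (cf. [NS]), so its Brown measure is uniform on the unit disc (cf. [HL]). Hence, for $\sigma>0$,
$$r\,\tau(\log|\sigma-ce|)=\log\sigma+(r-1)u(\sigma),\qquad u(\sigma):=\begin{cases}\frac12(\sigma^2-1),&\sigma\le1,\\ \log\sigma,&\sigma\ge1.\end{cases}\tag{7.1}$$

**7.1 Lemma.** *As $\ell\to\infty$, $R/\sqrt\ell$ converges to $ce$ in $*$-moments with respect to $\tau$.*

*Proof.* Put $b_I=\delta_{c(I)}u_I^*$, so that $R=\sum b_I$. By Lemma 5.2, the matrix $(|T(c',e')|)$ has norm at most $C\sqrt{\ell P}$. Hence
$$\|b_I\|^2\le L,\qquad\Big\|\sum b_Ib_I^*\Big\|\le\ell,\qquad\Big\|\sum b_I^*b_I\Big\|\le C\ell P.\tag{7.2}$$
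The same bounds hold when the entries of the $b_I$ are replaced by their absolute values.

Expand a diagonal entry of a monomial of degree $n$ in $R$ and $R^*$ as a sum over sequences $I_1,\dots,I_n$. A non-zero term gives a closed walk in the forest obtained from $\mathcal T$ by contracting its horizontal edges. So each interval occurs an even number of times, alternately from $R$ and from $R^*$. If every interval that occurs does so exactly twice, the occurrences form a non-crossing pairing.

Suppose that some interval occurs at least four times, and take its occurrences as one block. The parts of the walk between cyclically consecutive occurrences are closed. Their steps can therefore be paired so that we get a non-crossing partition with $m<n/2$ blocks, on each of which $I_i$ is constant. Sum over innermost blocks first and use (7.2). The terms which are constant on the blocks of this partition then have total absolute value at most
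$$(C\ell P)^mL^{n/2-m}=o(\ell^{n/2}).$$

Up to $o(1)$, the normalized moment is therefore a sum over the non-crossing pairings of factors $R$ with factors $R^*$. Each pairing is evaluated by nesting the maps
$$\Lambda(Y)=\ell^{-1}\sum b_I^*Yb_I,\qquad\Lambda'(Y)=\ell^{-1}\sum b_IYb_I^* .$$
These are completely positive and adjoint to each other. By (7.2), they have norm at most $CP$ both on $\mathcal M$ and on $L^1(\mathcal M)$.

Now $\ell\Lambda(Y)$ is $\mathcal A$ applied to the diagonal of $Y$. So Proposition 5.1 and duality give
$$\|\Lambda(Y)-\kappa\tau(Y)\Pi\|_1+\|\Lambda'(Y)-\kappa\tau(\Pi Y)1\|_1\le C\ell^{-1/24}\|Y\| .$$
We may thus replace $\Lambda$ and $\Lambda'$ by $Y\mapsto\kappa\tau(Y)\Pi$ and $Y\mapsto\kappa\tau(\Pi Y)1$, with total error $O(P^n\ell^{-1/24})$. The result is the free Wick formula for the corresponding moment of $ce$ (cf. [NS]). ∎

**7.2 Proposition.** *For fixed $\sigma>0$, as $\ell\to\infty$,*
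$$V_T(\sigma\sqrt\ell)\le r\log\sqrt\ell+\log\sigma+(r-1)u(\sigma)+o(1).$$

*Proof.* For $\eta>0$ put $f_\eta(X)=\frac r2\,\tau(\log(\eta+|\sigma-X|^2))$. Then
$$V_T(\sigma\sqrt\ell)-r\log\sqrt\ell\le f_\eta(T/\sqrt\ell).$$
The gradient of $f_\eta$ has operator norm at most $\eta^{-1/2}$, so $f_\eta$ is Lipschitz for $\|\cdot\|_2$. By Lemma 4.5, we may replace $T$ by $R$ at a cost $o(1)$. By Lemma 7.1, the distribution of $|\sigma-R/\sqrt\ell|^2$ converges in moments to a compactly supported limit. Hence $f_\eta(R/\sqrt\ell)\to f_\eta(ce)$. Let $\eta\to0$, and use (7.1). ∎

## 8 The $L^2$-torsion and the circular law

*Proof of Theorem 1.1.* By Lemma 3.2, it suffices to prove (i) and (ii) along any sequence of typical endomorphisms with $\ell\to\infty$. These are injective by section 3. Put
$$U_\ell(a)=\int\log\max(a,|\lambda|)\,d\mu_\varphi(\lambda)-\log\sqrt\ell .$$
By (2.2), Theorem 4.1 and Theorem 6.1,
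$$U_\ell(a)\ge u(a/\sqrt\ell)-o(1)\tag{8.1}$$
uniformly for $1\le a<\sqrt\ell$. For $a\ge\sqrt\ell$ this inequality is trivial. Together with Proposition 7.2, it gives
$$U_\ell(\sigma\sqrt\ell)\to u(\sigma),\qquad\sigma>0.\tag{8.2}$$

(i) By (8.1), $\liminf U_\ell(1)\ge-\frac12$. Since $U_\ell$ is increasing, (8.2) gives $\limsup U_\ell(1)\le u(\sigma)$ for every $\sigma>0$. Thus $U_\ell(1)\to-\frac12$. By Proposition 2.2,
$$-\rho^{(2)}(G_\varphi)=(r-1)\big(\log\sqrt\ell+U_\ell(1)\big)=\frac{r-1}2(\log\ell-1)+o(1).$$

(ii) The functions in (8.2) are convex in $\log\sigma$, and the limit is differentiable. So the right derivatives with respect to $\log\sigma$ converge as well. That is,
$$\mu_\varphi\big(\{|\lambda|\le\sigma\sqrt\ell\}\big)\to\min(\sigma^2,1),\qquad\sigma>0.$$
Since $\mu_\varphi$ is rotation invariant, this proves (ii). ∎

## References

[AL] D. Aldous and R. Lyons, *Processes on unimodular random networks*, Electron. J. Probab. 12 (2007).

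[AO] N. Anari and S. Oveis Gharan, *A generalization of permanent inequalities and applications in counting and optimization*, Adv. Math. 383 (2021).

[BLS] I. Benjamini, R. Lyons and O. Schramm, *Unimodular random trees*, Ergodic Theory Dynam. Systems 35 (2015); arXiv:1207.1752.

[BS] A. Borisov and M. Sapir, *Polynomial maps over finite fields and residual finiteness of mapping tori of group endomorphisms*, Invent. Math. 160 (2005).

[Br] L. G. Brown, *Lidskii's theorem in the type II case*, in: Geometric methods in operator algebras (Kyoto, 1983), Pitman Res. Notes Math. Ser. 123, 1986.

[CW] D. Calegari and A. Walker, *Surface subgroups from linear programming*, Duke Math. J. 164 (2015); arXiv:1212.2618.

[CWi] D. Calegari and H. Wilton, *Random graphs of free groups contain surface subgroups*, arXiv:1303.2700.

[C1] M. Clay, *$\ell^2$-torsion of free-by-cyclic groups*, Q. J. Math. 68 (2017); arXiv:1509.09258.

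[C2] M. Clay, *Chain flaring and $L^2$-torsion of free-by-cyclic groups*, arXiv:2107.09775.

[E] G. Elek, *On the limit of large girth graph sequences*, Combinatorica 30 (2010).

[Gu] L. Gurvits, *Van der Waerden/Schrijver–Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all*, Electron. J. Combin. 15 (2008).

[HL] U. Haagerup and F. Larsen, *Brown's spectral distribution measure for $R$-diagonal elements in finite von Neumann algebras*, J. Funct. Anal. 176 (2000).

[HS] U. Haagerup and H. Schultz, *Invariant subspaces for operators in a general II$_1$-factor*, Publ. Math. IHÉS 109 (2009).

[Ha] A. Hadari, *Homological eigenvalues of lifts of pseudo-Anosov mapping classes to finite covers*, Geom. Topol. 24 (2020).

[HuL] S. Hughes and W. Lück, *$L^2$-torsion of automorphisms*, arXiv:2510.20959.

[KKW] D. Kielak, R. Kropholler and G. Wilkes, *$\ell^2$ Betti numbers and coherence of random groups*, arXiv:2003.06354.

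[Li] Y. Liu, *Virtual homological spectral radius of surface automorphisms*, J. Amer. Math. Soc. 33 (2020).

[Lü] W. Lück, *$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory*, Springer, 2002.

[LS] W. Lück and T. Schick, *$L^2$-torsion of hyperbolic manifolds of finite volume*, Geom. Funct. Anal. 9 (1999).

[MS] T. Mai and R. Speicher, *Fuglede–Kadison determinants of matrix-valued semicircular elements*, preprint, 2024.

[MSS] A. Marcus, D. Spielman and N. Srivastava, *Interlacing families II: Mixed characteristic polynomials and the Kadison–Singer problem*, Ann. of Math. 182 (2015).

[NS] A. Nica and R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press, 2006.

[RA] J. A. Robinson Arrieta, *Chain flaring fails on the rose for atoroidal irreducible automorphisms*, arXiv:2610.34571.

[SV] D. Straszak and N. K. Vishnoi, *Real stable polynomials and matroids: optimization and counting*, Proceedings of STOC 2017.

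[W] D. T. Wise, *Cubulating small cancellation groups*, Geom. Funct. Anal. 14 (2004).
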